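\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corr}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\dens}[1]{\Bigl\langle #1\Bigr\rangle}

\title{The number of births needed to assemble a chromosome by recombination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that any breeding program that combines $m$ founder segments on one
chromosome needs at least $m\exp(c\sqrt{\log m})$ births. The breeder may
observe every crossover, reuse any parent and take any number of generations.
The best previous lower bound was of order $m\log m$. The result gives a
negative answer to a question of Peng and He, and matches their upper bound
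up to the constant in the exponent. It also implies that, in the
infinitesimal model with linkage, the largest expected genetic gain from $B$
births is $\sqrt B\exp(-\Theta(\sqrt{\log B}))$. We condition on the set of
crossovers that turn out to be needed, and show that a fixed fraction of them
is wasted in every range of scales where their positions remain nearly uniform.
\end{abstract}

\section{Introduction}\label{sec1}
Much of the theory of plant and animal breeding concerns how far a population
can be improved by crossing and selection. Favorable variants usually lie on
different copies of a chromosome, and can be brought onto one copy only by
crossovers, whose positions are random. A basic question is how many offspring
must be raised to do this.

Fisher \cite{Fisher49,Fisher54} described the effect of crossovers by counting
the junctions between segments of different ancestry (see also \cite{Stam}).
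Robertson \cite{Rob60} began the study of limits to selection, and the effect
of linkage on the response has been analyzed for particular rules of selection
\cite{HillRob,Rob70,SachBar,TourMar}. Work on gene pyramiding evaluates or
optimizes schedules of crosses that lead to a prescribed genotype
\cite{Canzar,HospChar,Servin}. Hayes et al.\ \cite{Hayes} proposed assembling
``ultimate genotypes'' that carry the best available segment in every part of
the genome.

Peng and He \cite{PengHe} recently studied the least number of births $B^*$
that is needed by an arbitrary adaptive strategy. For a target that alternates
between two founders at $m$ equally spaced markers, they proved that
\begin{equation}\label{eqPH}
C^{-1}m\log m\le B^*\le
Cm(1+\log m)^{3/2}\exp\bigl(\sqrt{2\log2\,\log m}\bigr)
\end{equation}
for large $m$, where $C$ does not depend on $m$ (\cite{PengHe}, Theorems 3.9
and 6.1). The lower bound is the cost of seeing a crossover between every two
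adjacent markers. They asked whether $B^*=m(\log m)^{O(1)}$ (\cite{PengHe},
Section 10, Problem 1). We show here that the answer is no, and that
$\log(B^*/m)$ is of exact order $\sqrt{\log m}$. Thus collecting the junctions
on one chromosome costs far more than producing them.

We need only a little genetics. A \textit{diploid} individual has two copies
of each chromosome. In \textit{meiosis} it produces a \textit{gamete}, which is
a single copy. The gamete follows one of the two parental copies from the left
end and changes to the other copy at each \textit{crossover}. A \textit{birth}
unites two gametes, which come from the same parent in the case of
\textit{selfing}. Crossovers in one meiosis need not be independent, an effect
that is called \textit{interference}.

The individuals present at the start are the \textit{founders}. In the absence
of mutation, every later chromosome is a mosaic of founder chromosomes. A
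\textit{junction} is a point where the mosaic changes from one founder
chromosome to another. A crossover creates a junction if the two parental
copies have different origins at that point. Afterwards the junction is
inherited or lost like a mutant gene.

\section{Main results and discussion}\label{sec2}
We first bound the number of junctions that any breeding program can place on
one chromosome. This leads to the cost of a prescribed genotype and to the
limit of selection on a quantitative trait.

Section~\ref{sec3} reduces all of these results to one theorem about single
crossovers, whose proof occupies Sections \ref{sec4}--\ref{sec7}. The main
step is Lemma~\ref{lemkey}, which says that a fixed fraction of crossovers must
be wasted when their positions cannot be predicted.

\subsection{Numbers of junctions}\label{sec21}
There are finitely many founders, and each of their chromosomes has its own
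name. A \textit{chromosome} is a right-continuous step function from $[0,1)$ to
the set of names, and its junctions are its discontinuities.

A gamete starts on a parental copy chosen by a fair coin. Independently of the
coin, it has crossovers at $0<\xi_1<\cdots<\xi_N<1$. Put $\xi_i=1$ for $i>N$.
Different meioses are independent and have the same law. We assume that there
is a constant $A\ge1$ such that
\begin{equation}\label{eqA}
P(\xi_{i+1}\in dx\mid\xi_1,\ldots,\xi_i)\le A\,dx,\qquad 0<x<1,\ i\ge0.
\end{equation}
This holds with $A=\max\{1,\rho\}$ in \textit{Haldane's model}, in which the
crossovers are a Poisson process of rate $\rho>0$. It also holds for stationary
renewal processes with a bounded spacing density, which include the usual gamma
models of interference \cite{McPeek}.

A \textit{strategy with budget $B$} makes at most $B$ births in succession.
The parents at each birth are any two existing individuals, possibly equal.
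They may be chosen using the entire history, including the positions of all
previous crossovers, and any further random variables that are independent of
the meioses. Let $J_B$ be the largest number of junctions on any chromosome
that is produced. Counting crossovers gives $E(J_B)=O(B)$.

\begin{theorem}\label{thmJ}
There is an absolute constant $c>0$ such that, under (\ref{eqA}),
\begin{equation}\label{eqJ}
E(J_B)\le KB\exp\bigl(-c\sqrt{\log B}\bigr)
\end{equation}
for all founders, all $B\ge1$ and all strategies with budget $B$. The constant
$K$ depends only on $A$.

In Haldane's model, there are strategies with
$E(J_B)\ge B\exp(-C\sqrt{\log B})$ for all large $B$, where $C$ is a constant.
\end{theorem}

\subsection{Prescribed genotypes}\label{sec22}
Fix finitely many \textit{markers} in $[0,1)$, at each of which every founder
chromosome has a known allele. A \textit{target} prescribes one allele at each
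marker. We say that the target \textit{requires $m$ segments} if the markers
cannot be divided into fewer than $m$ runs of consecutive markers, each of
which agrees with the target on some founder chromosome.

\begin{theorem}\label{thmB}
Assume (\ref{eqA}), and let $0<s<1$. Suppose that a strategy with budget $B$
produces, with probability at least $s$, a chromosome that agrees with a target
requiring $m$ segments. Then, for $c$ in Theorem~\ref{thmJ},
\begin{equation}\label{eqB}
B\ge m\exp\Bigl(\frac c2\sqrt{\log m}\Bigr)\qquad\mbox{if }m\ge m_0(A,s).
\end{equation}
\end{theorem}

The benchmark model of \cite{PengHe} has $m$ markers and two homozygous
founders that differ at every marker. The target takes its alleles from the two
founders alternately. A gamete changes parental copy between adjacent markers
with probability $\lambda/m$, independently for different pairs, where
$\lambda>0$ is fixed. The number $B^*$ in (\ref{eqPH}) is the least budget that
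yields an individual with two copies of the target with probability at least
$s$.

\begin{corr}\label{corB}
In the benchmark model, for every $\lambda>0$ and $0<s<1$,
\[
\frac c2\le\liminf_{m\to\infty}\frac{\log(B^*/m)}{\sqrt{\log m}}
\le\limsup_{m\to\infty}\frac{\log(B^*/m)}{\sqrt{\log m}}\le\sqrt{2\log2}.
\]
In particular, $B^*/(m(\log m)^k)\to\infty$ for every $k$.
\end{corr}

The last of the displayed inequalities is the upper bound of Peng and He.

\subsection{The limit to selection}\label{sec23}
In the infinitesimal model with linkage, a trait is the sum of very many small
effects spread along the chromosome \cite{Rob70,SachBar,TourMar}. Give each
founder chromosome $a$ an independent standard Brownian motion $W_a$ on
$[0,1]$, independent of the meioses. A chromosome $C$ that has origin $a_i$ on
$[x_{i-1},x_i)$ has the value
\[
Z(C)=\sum_i\bigl(W_{a_i}(x_i)-W_{a_i}(x_{i-1})\bigr).
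\]
Founder chromosomes have mean value zero. Since Brownian paths have infinite
variation, mosaics of arbitrarily large value exist, and the gain is limited
only by recombination. Let $G(B)$ be the supremum, over strategies with budget
$B$, of the expected value of the best chromosome present at the end. The
strategies may use complete knowledge of the paths $W_a$.

\begin{theorem}\label{thmG}
In Haldane's model with a fixed set of founders, there are constants
$0<c_1<C_1<\infty$ such that, for all large $B$,
\begin{equation}\label{eqG}
\sqrt B\exp\bigl(-C_1\sqrt{\log B}\bigr)\le G(B)\le
\sqrt B\exp\bigl(-c_1\sqrt{\log B}\bigr).
\end{equation}
\end{theorem}

The upper bound applies, for example, to any rule of selection in a population
of constant size, with $B$ equal to the size times the number of generations.

\subsection{Final comments}\label{sec24}
It matters that a meiosis yields only one chromosome. Suppose instead that the
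breeder could recover both complementary products and pair them again. In the
benchmark model, one could start from the two founder types and accept a new
pair whenever the meiosis changed copy exactly once, at a place not used
before. By the coupon collector's bound, this would reach the target in
$O(m\log m)$ meioses. With independent meioses, the material that is discarded
by one crossover has to be recovered by another at a different position.

The bounds (\ref{eqJ}) and (\ref{eqB}) apply to each chromosome of a larger
genome, since meioses on independent chromosomes can be counted among the
further random variables of the strategy.

The constant $c$ comes from a compactness argument, and we obtain no numerical
value for it. We do not know whether $\sqrt{2\log2}$ is the correct constant
in Corollary~\ref{corB}.

\section{Breeding programs and splices}\label{sec3}
It is convenient to treat crossovers one at a time. Write the founder
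chromosomes as $C_t$ for finitely many indices $t\le0$. A \textit{splice
process of length $n$} consists of a filtration $(\F_t)$ and, for
$1\le t\le n$, indices $l(t),r(t)<t$ and a point $U_t\in(0,1]$. The indices
are $\F_{t-1}$-measurable, $U_t$ is $\F_t$-measurable and
\begin{equation}\label{eqU}
P(U_t\in dx\mid\F_{t-1})\le A\,dx,\qquad 0<x<1.
\end{equation}
The chromosome $C_t$ equals $C_{l(t)}$ on $[0,U_t)$ and $C_{r(t)}$ on
$[U_t,1)$. The proof of the following result is deferred to Section~\ref{sec6}.

\begin{theorem}\label{thmS}
There are absolute constants $c,C>0$ such that the largest number $J$ of
junctions on any of $C_1,\ldots,C_n$ satisfies
\[
E(J)\le CAn\exp\bigl(-c\sqrt{\log n}\bigr).
\]
\end{theorem}

\subsection{From births to splices}\label{sec31}
\begin{proof}[Proof of (\ref{eqJ}) given Theorem \ref{thmS}]
We may assume that exactly $B$ births are made. A gamete that starts on the
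copy $H$ of a pair $(H,H')$ is obtained from $H$ by splicing on $H'$ at
$\xi_1$, then $H$ at $\xi_2$, and so on. We include the last, trivial splice at
$\xi_{N+1}=1$, which reveals that the meiosis is finished. Put all coins and
the further random variables of the strategy in $\F_0$. Then (\ref{eqA})
implies (\ref{eqU}).

Let $T$ be the total number of splices in the $2B$ meioses. By (\ref{eqA}),
$P(N\ge k)\le A^k/k!$, so that $E(e^{2N})\le\exp(e^2A)$. Hence
$E(e^{2T})\le e^n$ for $n=\lceil(4+2e^2A)B\rceil$. Since $(T+1)^2\le2e^T$,
\begin{equation}\label{eqT}
E\bigl((T+1)^2;\,T>n\bigr)\le2e^{-n}E(e^{2T})\le2.
\end{equation}
Stop after $n$ splices, adding trivial splices if $T<n$. Then $J_B\le J$ on
$\{T\le n\}$, while $J_B\le T$ always. Thus $E(J_B)\le E(J)+2$, and
(\ref{eqJ}) follows.
\end{proof}

\subsection{From splices to births}\label{sec32}
The next lemma is a cruder form, for a continuous chromosome and arbitrary
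donors, of the upper bound in (\ref{eqPH}). The reduction to single splices
and the use of grouped binary splicing are due to Peng and He
(\cite{PengHe}, Section 6). We include a proof of the form that we need.

\begin{lem}\label{lemasm}
Assume Haldane's model, and let $m\ge2$. Assign a founder chromosome, its
\textit{donor}, to each of the blocks $[(i-1)/m,(i-1/2)/m)$, $1\le i\le m$. A
chromosome that agrees with each donor on its block can be produced with an
expected number of births at most $m\exp(C\sqrt{\log m})$, where $C$ depends
only on $\rho$. The law of the number of births does not depend on the donors.
\end{lem}

\begin{proof}
Any two existing chromosomes can be spliced at a uniform point at a bounded
expected cost. Mate their carriers until an offspring receives both without a
crossover, which has probability $e^{-2\rho}/4$ per birth. Then self this
offspring until the first gamete of a birth starts on the required copy and has
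exactly one crossover, which has probability $\rho e^{-\rho}/2$. It is
therefore enough to count uniform splices.

Fix an integer $R\ge2$, and set
\[
\beta=(R+1)(1+\log m)\lceil\log_2m\rceil,\qquad f_0=0,\qquad
f_d=3f_{d-1}+\beta.
\]
Consider at most $m$ intervals in $[0,1)$, separated by gaps of length at least
$g\ge R^{-d}$, each with an existing chromosome as its donor. We claim that
they can be assembled with at most $f_d/g$ splices on average. If $d=0$, there
is at most one interval and nothing to do.

For $d\ge1$, proceed in at most $\lceil\log_2m\rceil$ rounds $i=0,1,\ldots\,$.
At the start of round $i$, the intervals are divided into consecutive runs of
$2^i$ intervals, the last of which may be shorter. For each run we have a
chromosome that is correct on all of its intervals. Number the runs from left
to right, and group them by their residues modulo $R+1$.

The convex hulls of the runs in one group are separated by at least $R2^ig$.
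By induction, each group can be assembled on one chromosome with at most
$f_{d-1}/(R2^ig)$ splices on average. For each residue, splice the chromosome
of its group with that of the next residue, repeatedly, until a splice has
fallen in every gap that follows a run of the first group. This takes at most
$(1+\log m)/g$ splices on average. We now have a correct chromosome for every
two adjacent runs, and can begin round $i+1$. The total expected cost is at most
\[
\sum_{i\ge0}\frac{(R+1)f_{d-1}}{R2^ig}+\frac\beta g\le\frac{f_d}g.
\]
This proves the claim. Since $f_d\le3^d\beta$, the lemma follows with
$g=1/(2m)$, $d=\lceil\sqrt{\log(2m)}\rceil$ and $R=3^d$. The same steps are
carried out for every choice of donors.
\end{proof}

If $C'$ is a sufficiently large constant and
\begin{equation}\label{eqm}
m=\bigl\lfloor B\exp\bigl(-C'\sqrt{\log B}\bigr)\bigr\rfloor,
\end{equation}
then, for large $B$, this procedure ends within $B$ births with probability at
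least $1/2$. With alternating donors it produces at least $m-1$ junctions. This
proves the second statement of Theorem~\ref{thmJ}.

\subsection{Targets and trait values}\label{sec33}
\begin{proof}[Proof of Theorem \ref{thmB} and Corollary \ref{corB}]
A chromosome that agrees with the target has at least $m-1$ junctions. Hence
$s(m-1)\le KB\exp(-c\sqrt{\log B})$ by (\ref{eqJ}). For large $m$ this implies
first that $B\ge\sqrt m$, and then that
$B\ge K^{-1}s(m-1)\exp(c\sqrt{(\log m)/2})$. This gives (\ref{eqB}).

For the benchmark model, place the markers at $0,1/m,\ldots,(m-1)/m$ and use
Haldane's model with $\rho=-(m/2)\log(1-2\lambda/m)$. The numbers of crossovers
between adjacent markers are independent, and each is odd with probability
$\lambda/m$. Thus a benchmark strategy is a strategy in our sense. Since
$\rho\le2\lambda$ for $m\ge4\lambda$, Theorem~\ref{thmB} applies with
$A=\max\{1,2\lambda\}$. The upper bound in the corollary is (\ref{eqPH}).
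\end{proof}

\begin{proof}[Proof of Theorem \ref{thmG}]
Let
\[
M=\max_a\sup_{0\le x<y\le1}
\frac{|W_a(y)-W_a(x)|}{\sqrt{(y-x)\log(e/(y-x))}}.
\]
Then $M<\infty$ a.s.\ by L\'evy's modulus of continuity. An a.s.\ finite
Gaussian seminorm has all moments \cite{Fernique}, so that $E(M^2)<\infty$. If
$C$ has $k$ segments of lengths $\ell_i$, then by the Cauchy--Schwarz and
Jensen inequalities
\[
Z(C)\le M\sum_{i=1}^k\sqrt{\ell_i\log(e/\ell_i)}\le M\sqrt{k\log(ek)}.
\]
Here $k\le J_B+1\le T+1$. By (\ref{eqT}), the square of the expected best value
is at most
\[
E(M^2)\bigl(\log(e(n+1))(1+E(J_B))+2\bigr).
\]
The upper bound in (\ref{eqG}) now follows from (\ref{eqJ}).

For the lower bound, take $m$ as in (\ref{eqm}). On each block of
Lemma~\ref{lemasm}, choose as donor whichever of two fixed founder chromosomes
has the larger increment. The sum of these $m$ increments has mean
$\sqrt{m/(2\pi)}$. The strategy does not use the Brownian increments outside
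the blocks, so these contribute mean zero to the value of the assembled
chromosome. The event that the procedure ends within $B$ births is independent
of the $W_a$ and has probability at least $1/2$. If it fails, use a fixed
founder chromosome. Thus $G(B)\ge\frac12\sqrt{m/(2\pi)}$.
\end{proof}

\section{Labels and essential splices}\label{sec4}
We now begin the proof of Theorem~\ref{thmS}. This section defines, for each
scale, a set of splices that are needed to produce the best chromosome when it
is viewed at that scale.

A \textit{cell of level $j$} is an interval $I=(k2^{-j},(k+1)2^{-j})$,
$0\le k<2^j$. By (\ref{eqU}), we may assume that each $U_t<1$ lies in a cell
$I_j(t)$ of every level $j$. If $U_t=1$, give $I_j(t)$ an extra value
$\partial$.

Define the \textit{label} $L_I(t)$ of $C_t$ on a cell $I$ by $L_I(t)=t$ for
$t\le0$, and for $t\ge1$ by
\[
L_I(t)=\begin{cases}
L_I(l(t)),&\mbox{if }U_t\ge\sup I,\\
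L_I(r(t)),&\mbox{if }U_t\le\inf I,\\
L_I(l(t)),&\mbox{if $U_t\in I$ and }L_I(l(t))=L_I(r(t)),\\
t,&\mbox{if $U_t\in I$ and }L_I(l(t))\ne L_I(r(t)).
\end{cases}
\]
In the last case we call $t$ \textit{new on $I$}. Every positive label on $I$
is new on $I$. Induction on $t$ in each of the four cases gives
\begin{equation}\label{eqlab}
C_t=C_{L_I(t)}\mbox{ on }I,\qquad
L_{I'}(t)=L_{I'}(L_I(t))\quad\mbox{for cells }I'\subseteq I.
\end{equation}

Let $\tau\ge1$ be the first index for which $C_\tau$ has $J$ junctions. Let
$\mathcal E_I$ be the smallest set that contains $L_I(\tau)$ and that, with any
$t\ge1$, contains $L_I(l(t))$ and $L_I(r(t))$. The \textit{essential splices}
of level $j$ are
\[
V_j=\bigcup_{I\text{ of level }j}\{t\in\mathcal E_I:t\ge1\}.
\]

\begin{lem}\label{lemnest}
For all $j\ge0$, $V_{j+1}\subseteq V_j$ and $J\le|V_j|$.
\end{lem}

\begin{proof}
Let $I'\subseteq I$. We show by induction on $t$ that
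$L_{I'}(t)\in\mathcal E_I$ for all $t\in\mathcal E_I$. This is clear if
$L_{I'}(t)=t$. Otherwise $t\ge1$, and
$L_{I'}(t)=L_{I'}(p)=L_{I'}(L_I(p))$ for $p=l(t)$ or $p=r(t)$. Since
$L_I(p)\in\mathcal E_I$ and $L_I(p)<t$, the induction hypothesis applies. It
follows from (\ref{eqlab}) that $\mathcal E_I$ has both of the properties that
define $\mathcal E_{I'}$. Hence $\mathcal E_{I'}\subseteq\mathcal E_I$.

Similarly, by induction and (\ref{eqlab}), every junction in $I$ of $C_t$ for
$t\in\mathcal E_I$ equals $U_s$ for some $s\ge1$ in $\mathcal E_I$. Taking
$t=L_I(\tau)$ and summing over $I$ gives $J\le|V_j|$.
\end{proof}

\section{Conditioning on the essential splices}\label{sec5}
The sets $V_j$ depend on the future, and conditioning on them changes the law
of the points $U_t$. However, a set that contains a sizable fraction of all
splices carries little information per member. It can therefore bias the points
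$U_t$ at only a limited number of scales. Choosing a scale at which little
information is gained is a familiar device; see, for example, the entropy
decrement argument in \cite{Tao}. We write $H$ for entropy and $\KL$ for
relative entropy, and use their standard properties \cite{Cover}.

\begin{lem}\label{leminfo}
For every $\varepsilon>0$ there are an integer $D\ge1$ and a constant $K_0$,
depending only on $\varepsilon$, with the following property. Let $V$ be a
random subset of $\{t:U_t<1\}$ with $v=E|V|>0$, and let $j_0\ge0$. Then there
is a nonrandom level $j\ge j_0$ with
\begin{equation}\label{eqlevel}
j+D\le j_0+K_0\log(eAn/v)
\end{equation}
such that the conditional probabilities
\begin{equation}\label{eqq}
q_t(x)=P\bigl(\lfloor2^{j+D}U_t\rfloor=x\mid\HH_t\bigr),\qquad
\HH_t=\F_{t-1}\vee\sigma\bigl(V,I_j(t)\bigr),
\end{equation}
satisfy
\begin{equation}\label{eqflat}
E\sum_{t\in V}\sum_{x\in\mathbb Z}|q_t(x+1)-q_t(x)|\le\varepsilon E|V|.
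\end{equation}
\end{lem}

\begin{proof}
Let $\nu_t^j$ be the conditional law of $I_j(t)$ given $\F_{t-1}$, and let
$\mu_t^j$ be its conditional law given $\F_{t-1}$ and $V$. Then
$E\KL(\mu_t^j\Vert\nu_t^j)$ is the conditional mutual information of $V$ and
$I_j(t)$ given $\F_{t-1}$, which is at most $H(V\mid\F_{t-1})-H(V\mid\F_t)$.
Hence
\[
\sum_{t=1}^nE\KL(\mu_t^j\Vert\nu_t^j)\le H(V)\le v\log(en/v).
\]
The last inequality follows from subadditivity over the $n$ indicators of
$\{t\in V\}$ and concavity of the binary entropy.

Let $u_j$ be the uniform law on the cells of level $j$. On $\{t\in V\}$, the
law $\mu_t^j$ is concentrated on these cells, where $\nu_t^j\le Au_j$ by
(\ref{eqU}). Since relative entropies are nonnegative,
\[
0\le\Gamma_j:=E\sum_{t\in V}\KL(\mu_t^j\Vert u_j)\le vy,\qquad
y=\log(eAn/v)\ge1.
\]
By the chain rule,
\[
\Gamma_{j+D}-\Gamma_j=E\sum_{t\in V}\KL(q_t\Vert\bar q_t),
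\]
where $\bar q_t$ is uniform on the $2^D$ consecutive integers that correspond
to the subcells of $I_j(t)$.

Choose $D$ and $0<\eta\le1$ so that $2^{1-D}+2\sqrt{2\eta}\le\varepsilon$.
Among the levels $j=j_0+iD$ with $0\le i<\lceil y/\eta\rceil$, there is one for
which $\Gamma_{j+D}-\Gamma_j\le\eta v$. It satisfies (\ref{eqlevel}) with
$K_0=2D/\eta$. By Pinsker's inequality,
\[
\sum_x|q_t(x+1)-q_t(x)|\le2^{1-D}+2\|q_t-\bar q_t\|_1
\le2^{1-D}+2\sqrt{2\KL(q_t\Vert\bar q_t)}.
\]
Summing over $t\in V$ and using Jensen's inequality gives (\ref{eqflat}).
\end{proof}

\section{Lattice pedigrees and the number of junctions}\label{sec6}

\subsection{Lattice pedigrees}\label{sec61}
A \textit{lattice pedigree} consists of a random set
$V\subseteq\{1,\ldots,n\}$ and, for each $t\in V$, a \textit{site}
$X_t\in\mathbb Z$ and two \textit{parents} $p^+(t)$ and $p^-(t)$. Each parent
is either a founder (an index $\le0$) or a member of $V$ smaller than $t$. We
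think of $p^+(t)$ as supplying the sites to the left of $X_t$ and of $p^-(t)$
as supplying those to the right. We also write $p^\sigma(t)$ for
$\sigma=\pm1$.

We assume that there is a filtration $(\HH_t)$ such that $V$, the parents of
$t$, and the sites $X_s$ for $s<t$ are $\HH_t$-measurable. The pedigree is
\textit{$\varepsilon$-flat} if $q_t(x)=P(X_t=x\mid\HH_t)$ satisfies
(\ref{eqflat}).

A \textit{window} is a finite nonempty interval of integers. For a window $I$,
follow the material in $I$ backwards until it meets a crossover or a founder:
\[
\alpha_I(t)=\begin{cases}
t,&\mbox{if $t\le0$ or }X_t\in I,\\
\alpha_I(p^+(t)),&\mbox{if }X_t>\max I,\\
\alpha_I(p^-(t)),&\mbox{if }X_t<\min I.
\end{cases}
\]
Write $\alpha_x$ for $\alpha_{\{x\}}$. By induction,
\begin{equation}\label{eqalpha}
\alpha_{I'}(t)=\alpha_{I'}(\alpha_I(t))\qquad\mbox{for }I'\subseteq I.
\end{equation}
Let $t\in V$ and $x=X_t$. We call $t$ \textit{informative} if
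$\alpha_x(p^+(t))\ne\alpha_x(p^-(t))$. We call $t$ \textit{revisited} if there
are $s\in V$ and $\sigma$ with $X_s=x$ and $\alpha_x(p^\sigma(s))=t$. Thus a
crossover is revisited if it survives until another crossover falls at the same
site of a chromosome that carries it. Let $V^*$ be the set of $t\in V$ that are
both informative and revisited.

\begin{lem}\label{lemkey}
There are absolute constants $\varepsilon,\delta\in(0,1)$ such that every
$\varepsilon$-flat lattice pedigree satisfies $E|V^*|\le(1-\delta)E|V|$.
\end{lem}

The lemma is proved in Section~\ref{sec7}. We first use it to finish the proof
of Theorem~\ref{thmS}.

\subsection{Proof of Theorem \ref{thmS} given Lemma \ref{lemkey}}\label{sec62}
Take $\varepsilon,\delta$ from Lemma~\ref{lemkey} and $D,K_0$ from
Lemma~\ref{leminfo}, and put $v_j=E|V_j|$. Fix $j_0$ with $v_{j_0}>0$, and let
$j$ be given by Lemma~\ref{leminfo} for $V=V_{j_0}$. We claim that
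\begin{equation}\label{eqstep}
v_{j+D}\le(1-\delta)v_{j_0}+2^{j+D}.
\end{equation}

For $t\in V$ and $I=I_{j_0}(t)$, set
\[
X_t=\lfloor2^{j+D}U_t\rfloor,\qquad p^+(t)=L_I(l(t)),\qquad
p^-(t)=L_I(r(t)).
\]
The parents lie in $\mathcal E_I$, so that they are founders or earlier members
of $V$. Since $j\ge j_0$, they are measurable for $\HH_t$ in (\ref{eqq}). Thus
we have an $\varepsilon$-flat lattice pedigree.

Let $I'\subseteq I$ be a cell of level $j+D$, and let $x$ be the corresponding
site. Starting from $a\in\mathcal E_I$, the recursion for $\alpha_x(a)$ stays
in $\mathcal E_I$, and by (\ref{eqlab}) each step preserves the label on $I'$.
Hence
\begin{equation}\label{eqpres}
L_{I'}(\alpha_x(a))=L_{I'}(a),\qquad a\in\mathcal E_I.
\end{equation}
Let $t\ge1$ belong to $\mathcal E_{I'}$. Then $t$ is new on $I'$, so that
$p^+(t)$ and $p^-(t)$ have different labels on $I'$ by (\ref{eqlab}). By
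(\ref{eqpres}), $t$ is informative.

Suppose also that $t\ne L_{I'}(\tau)$. By the definition of $\mathcal E_{I'}$,
there is an $s\in V$ with $X_s=x$ and $L_{I'}(p^\sigma(s))=t$ for some
$\sigma$. Choose the least such $s$, and let $a=\alpha_x(p^\sigma(s))$. Then
$L_{I'}(a)=t$ by (\ref{eqpres}), so that $a\in V$ and $X_a=x$. If $a\ne t$,
then $a$ is not new on $I'$, and both of its parents have the label $t$. This
contradicts the choice of $s$. Hence $a=t$, and $t$ is revisited.

We have shown that $V_{j+D}\setminus V^*$ has at most one member for each cell
of level $j+D$. Thus (\ref{eqstep}) follows from Lemma~\ref{lemkey}.

Now let $j_*=\lfloor\frac12\log_2n\rfloor$. By Lemma~\ref{lemnest}, $v_j$ is
nonincreasing and $E(J)\le v_{j_*}$. If $v_{j_*}\le2\sqrt n/\delta$, we are
done. Otherwise put $y_j=\log(eAn/v_j)$ for $j\le j_*$, and $y=y_{j_*}$.
Whenever $j_0+K_0y\le j_*$, (\ref{eqlevel}) and (\ref{eqstep}) give a level
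$j_1\le j_0+K_0y$ with
\[
v_{j_1}\le(1-\delta/2)v_{j_0},\qquad\mbox{so that}\qquad
y_{j_1}\ge y_{j_0}+\delta/2.
\]
Starting from level 0, we can repeat this $\lfloor j_*/(K_0y)\rfloor$ times.
Since $y_0\ge1$,
\[
y\ge1+\frac\delta2\Bigl\lfloor\frac{j_*}{K_0y}\Bigr\rfloor
\ge\frac{\delta j_*}{2K_0y}.
\]
Therefore
\[
E(J)\le eAne^{-y}\le eAn\exp\bigl(-\sqrt{\delta j_*/(2K_0)}\bigr),
\]
which proves Theorem~\ref{thmS}.\qed

\section{The limiting pattern of crossovers}\label{sec7}
It remains to prove Lemma~\ref{lemkey}. Suppose that it is false. Then there is
a sequence of $\varepsilon$-flat lattice pedigrees for which
\begin{equation}\label{eqcontra}
v=E|V|>0,\qquad\varepsilon\to0,\qquad E|V\setminus V^*|=o(v).
\end{equation}
We look at these pedigrees from a typical crossover and take a limit, as in the
method of local weak convergence \cite{AldSteele}.

The plan is as follows. The material that a crossover produces in a window is
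used by at most two later crossovers in that window on average. We show that
such a use transmits the first crossover half of the time. Since almost every
crossover must be transmitted, almost every one is transmitted exactly once.
This turns out to be impossible for two crossovers in the same window.

\subsection{Nodes, hits and patterns}\label{sec71}
Fix a window length $h$. A \textit{node} is a pair $(t,I)$ with $t\in V$,
$|I|=h$ and $X_t\in I$. A \textit{hit} is a triple $(s,\sigma,I)$ such that
$(s,I)$ is a node and $\sigma=\pm1$. It is a hit \textit{on} the node $(t,I)$
if $\alpha_I(p^\sigma(s))=t$, and is on no node if this ancestor is a founder.
The hit \textit{passes} a site $x\in I$ if $\sigma(X_s-x)\ge0$. If
$I=z+[1,h]$, the \textit{position} of the hit is $X_s-z$. Let $S(t,I)$ be the
number of hits on $(t,I)$ that pass $X_t$.

\begin{lem}\label{lemchain}
Let $(t,I)$ be a node with $t$ revisited. Then there are
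$t=t_0<t_1<\cdots<t_k$ with $k\ge1$ and $X_{t_k}=X_t$, and signs $\sigma_i$,
such that each $(t_i,\sigma_i,I)$ is a hit on $(t_{i-1},I)$ that passes $X_t$.
In particular, $S(t,I)\ge1$.
\end{lem}

\begin{proof}
Let $x=X_t=X_s$ and $\alpha_x(p^\sigma(s))=t$. Follow the recursion for
$\alpha_x$ from $p^\sigma(s)$ down to $t$. Keep $s$ and those members of this
path whose sites lie in $I$. At a member whose site is outside $I$, the
recursions for $\alpha_x$ and $\alpha_I$ agree. At a member $a$ with
$X_a\in I\setminus\{x\}$, the path moves to the parent $p^{\sigma'}(a)$ with
$\sigma'(X_a-x)>0$.
\end{proof}

The \textit{pattern} $\pi_a$ of an individual $a$ assigns to every window $I$,
of any length, the pair
\[
\pi_a(I)=(X_t,X_{t^\circ}),\qquad t=\alpha_I(a),\quad
t^\circ=\alpha_I(p^+(t)).
\]
Both entries are replaced by a symbol $*$ if $t$ is a founder, and the second
entry is replaced by $*$ if $t^\circ$ is a founder. Patterns lie in the compact
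metrizable space $\prod_I(I\cup\{*\})^2$. The shifts
$(\theta_z\pi)(I)=\pi(I+z)-(z,z)$, with $*-z=*$, are homeomorphisms of this
space. A function is \textit{local} if it depends on finitely many windows. By
(\ref{eqalpha}), if $(s,\sigma,I)$ is a hit on $(t,I)$, then
$\pi_{p^\sigma(s)}$ and $\pi_t$ agree on all windows contained in $I$.

After passing to a subsequence, there is a probability measure $Q$ on pairs
$(\sigma,\pi)$ such that
\begin{equation}\label{eqQ}
\frac1{2v}E\sum_{s\in V}\sum_{\sigma=\pm1}
F\bigl(\sigma,\theta_{X_s}\pi_{p^\sigma(s)}\bigr)\to E_QF(\sigma,\pi)
\end{equation}
for all local $F$. Clearly $Q(\sigma=1)=1/2$. Since $V$ and
$\pi_{p^\sigma(s)}$ are $\HH_s$-measurable, the left-hand side equals
\[
\frac1{2v}E\sum_{s\in V}\sum_\sigma\sum_x
q_s(x)F\bigl(\sigma,\theta_x\pi_{p^\sigma(s)}\bigr).
\]
By (\ref{eqflat}), replacing $F(\sigma,\pi)$ by $F(\sigma,\theta_1\pi)$ changes
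this by at most $\varepsilon\sup|F|$. Hence $(\sigma,\theta_1\pi)$ has the same
law as $(\sigma,\pi)$ under $Q$.

For a sum $\Sigma$ over nodes or hits, define its \textit{density} by
$\langle\Sigma\rangle=\lim E(\Sigma)/(hv)$, where $h$ is fixed and the limit is
along the sequence of pedigrees. Each calculation below involves finitely many
bounded sequences of this kind. We may assume that their limits exist, since
passing to a further subsequence does not change $Q$. The density of a set
means the density of its cardinality. The set of all nodes has density one, and
the nodes with $t\notin V^*$ have density zero by (\ref{eqcontra}). By
(\ref{eqQ}) and shift invariance,
\begin{equation}\label{eqcount}
\dens{\sum_{\text{hits }(s,\sigma,z+[1,h])}
F\bigl(\sigma,X_s-z,\theta_z\pi_{p^\sigma(s)}\bigr)}
=\frac2h\sum_{y=1}^hE_QF(\sigma,y,\pi)
\end{equation}
whenever $F$ is local in its last argument.

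\subsection{Left and right parents have the same pattern}\label{sec72}
A breeder might try to use each chromosome on the side that preserves more of
its recent crossovers. The next lemma shows that this is incompatible with
(\ref{eqcontra}).

\begin{lem}\label{lemind}
Under $Q$, the sign $\sigma$ and the pattern $\pi$ are independent.
\end{lem}

\begin{proof}
Let $b=E_Q(\sigma\mid\pi)$. We must show that $b=0$ a.s. Since $\theta_1$ is
invertible and preserves the joint law, $b\circ\theta_1=b$ a.s.

Let $\phi(\pi)$ be a function with $|\phi|\le1$ that depends only on windows in
$[-k,k]$, and let $h>2k$. Write $x$ for the first entry of $\pi([1,h])$, and
set
\[
Y=\frac{h+1-2x}h,\qquad
\bar\phi=\frac1h\sum_{y=k+1}^{h-k}\phi(\theta_y\pi),\qquad g=1-Y\bar\phi,
\]
with $Y=0$ if $x=*$. Then $0\le g\le2$, and $g$ depends only on windows in
$[1,h]$. Give the node $(t,z+[1,h])$ the weight $g(\theta_z\pi_t)$. By
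Lemma~\ref{lemchain},
\begin{equation}\label{eqgS}
\dens{\sum_{\text{nodes}}g}\le\dens{\sum_{\text{nodes}}gS}.
\end{equation}

We compute the right-hand side by summing over hits. If $x\ne*$, the number of
$y\in[1,h]$ with $\sigma(y-x)\ge0$ is $(h/2)(1+\sigma Y+1/h)$. Hence, by
(\ref{eqcount}) and the identity $g=1-bY+(b-\bar\phi)Y$,
\begin{align}
\dens{\sum_{\text{nodes}}gS}
&=E_Q\bigl(g(1+bY+1/h);\,x\ne*\bigr)\notag\\
&\le E_Q(1-b^2Y^2;\,x\ne*)+2E_Q|b-\bar\phi|+2/h\notag\\
&\le1+2E_Q|b-\phi|+(4k+2)/h.\label{equp}
\end{align}
The last step uses the shift invariance of $b$ and $Q$.

We compute the left-hand side of (\ref{eqgS}) from the parents of each node.
Consider the nodes with $X_t-z=i$. If $y+k<i$, then
$\phi(\theta_{z+y}\pi_t)=\phi(\theta_{z+y}\pi_{p^+(t)})$. If $y-k>i$, the same
holds with $p^-(t)$. Put $m_\pm=E_Q(\phi\mid\sigma=\pm1)$. Then (\ref{eqQ}) and
shift invariance give
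\begin{align*}
\dens{\sum_{\text{nodes}}Y\bar\phi}
&=\int_0^1(1-2u)\bigl(um_++(1-u)m_-\bigr)\,du+O\Bigl(\frac{k+1}h\Bigr)\\
&=-\frac{m_+-m_-}6+O\Bigl(\frac{k+1}h\Bigr).
\end{align*}
Since $m_+-m_-=2E_Q(\sigma\phi)=2E_Q(b\phi)$, the left-hand side of
(\ref{eqgS}) is $1+\frac13E_Q(b\phi)+O((k+1)/h)$. Comparing this with
(\ref{equp}) and letting $h\to\infty$,
\[
E_Q(b\phi)\le6E_Q|b-\phi|.
\]
Finally, let $\phi$ be the conditional expectation of $b$ given the windows in
$[-k,k]$, and let $k\to\infty$. Then $\phi\to b$ in $L^1(Q)$, so that
$E_Q(b^2)=0$.
\end{proof}

Let $\mathcal A$ be a set of values of $\pi([1,h])$ whose first entries are not
$*$, and write $Q(\mathcal A)$ for its probability. Say that the node
$(t,z+[1,h])$ is \textit{in $\mathcal A$} if
$(\theta_z\pi_t)([1,h])\in\mathcal A$. By (\ref{eqcount}) and
Lemma~\ref{lemind},
\begin{equation}\label{eqequi}
\begin{gathered}
\mbox{the hits on nodes in $\mathcal A$ with a given sign and a given position}\\
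\mbox{have density }Q(\mathcal A)/h.
\end{gathered}
\end{equation}
Each site of the window is passed by exactly $h+1$ of the $2h$ combinations of
sign and position. Hence
\begin{equation}\label{eqSA}
\dens{\sum_{\text{nodes in }\mathcal A}S}=(1+1/h)Q(\mathcal A).
\end{equation}
In particular, the sum of $S$ over all nodes has density at most $1+1/h$. Since
the nodes have density one and $S\ge1$ outside a set of density zero,
\begin{equation}\label{eqS1}
\dens{\sum_{\text{nodes}}|S-1|}\le1/h.
\end{equation}
It follows from (\ref{eqSA}) and (\ref{eqS1}) that
\begin{equation}\label{eqnodes}
\mbox{the nodes in $\mathcal A$ have density }Q(\mathcal A)+O(1/h).
\end{equation}
Here and below, the constants in $O(1/h)$ are absolute.

\subsection{Proof of Lemma \ref{lemkey}}\label{sec73}
Let $h$ be a multiple of five, and divide each window $I$ of length $h$ into
equal consecutive parts $I^1,\ldots,I^5$. Call a node $(t,I)$ \textit{marked}
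if $t^\circ=\alpha_I(p^+(t))$ is not a founder and
\[
X_{t^\circ}\in I^2,\qquad X_t\in I^4.
\]
The marked nodes are the nodes in a set $\mathcal M$ of the kind just
considered. They correspond one to one to the hits $(t,+1,I)$ with $X_t\in I^4$
on nodes whose site is in $I^2$. The latter nodes have density $1/5$. By
(\ref{eqnodes}) and (\ref{eqequi}), the marked nodes have density
$1/25+O(1/h)$. By (\ref{eqnodes}) again,
\begin{equation}\label{eqM}
Q(\mathcal M)=1/25+O(1/h).
\end{equation}

For a marked node $(t,I)$, let $S'(t,I)$ be the number of hits on it that pass
$X_{t^\circ}$. The site $X_{t^\circ}$ is recorded in the pattern, so that the
argument for (\ref{eqSA}) applies to $S'$ as well. With (\ref{eqnodes}) this
gives
\begin{equation}\label{eqSS}
\dens{\sum_{\text{marked}}(S+S'-2)}=O(1/h).
\end{equation}

We next show that $S=S'=1$ at most marked nodes. Call a marked node
\textit{regular} if
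\begin{enumerate}
\item[(i)] $t$ is revisited,
\item[(ii)] $t^\circ$ is revisited and $S(t^\circ,I)=1$, and
\item[(iii)] no two hits on $(t,I)$ have the same index $s$.
\end{enumerate}
Condition (i) fails on a set of density zero. If (iii) fails, then $s$ is not
informative by (\ref{eqalpha}). Each such $s$ affects at most $h$ nodes, so
that (iii) also fails on a set of density zero. For (ii), note that $(t,+1,I)$
is a hit on $(t^\circ,I)$ that passes $X_{t^\circ}$. A given node
$(t^\circ,I)$ therefore arises from at most $S(t^\circ,I)$ marked nodes. Since
$S\le2|S-1|$ when $S\ne1$, (\ref{eqS1}) shows that (ii) fails on a set of
density at most $2/h$.

At a regular node, $S\ge1$ by (i) and Lemma~\ref{lemchain}. Apply the same
lemma to $(t^\circ,I)$. By (ii), its chain begins with $t_0=t^\circ$ and
$t_1=t$. The chain cannot end there, since $X_t\ne X_{t^\circ}$. Hence
$S'\ge1$. Thus $S+S'-2$ is nonnegative at regular nodes, and it is at least
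$-2$ at the others. By (\ref{eqSS}),
\begin{equation}\label{eqabs}
\dens{\sum_{\text{marked}}|S+S'-2|}=O(1/h).
\end{equation}
Call a marked node \textit{perfect} if it is regular and $S=S'=1$. The marked
nodes that are not perfect have density $O(1/h)$.

A hit on a marked node is \textit{single} if it passes exactly one of
$X_{t^\circ}$ and $X_t$, and \textit{double} if it passes both. A node has at
most $S+S'$ hits of these two kinds. By (\ref{eqabs}), the single and double
hits on nodes that are not perfect have density $O(1/h)$. On a perfect node
there is either one double hit and no single hit, or else no double hit and two
single hits with different indices.

Call any hit $(s,\sigma,I)$ on a marked node \textit{late} if that node has a
single or double hit with index less than $s$. A perfect node has no late
double hit. Therefore
\begin{equation}\label{eqld}
\mbox{the late double hits have density }O(1/h).
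\end{equation}
On the other hand, every hit on a marked node with $X_s\in I^3$ is single. By
(\ref{eqequi}) and (\ref{eqM}), these hits have density $2/125+O(1/h)$. Half of
the single hits on perfect nodes are late, so that
\begin{equation}\label{eql}
\mbox{the late hits have density at least }1/125-O(1/h).
\end{equation}

Finally, whether a hit would be late is decided before its site is chosen. Let
$G(s,\sigma,z)$ be the event that $s\in V$ and that, for $I=z+[1,h]$, the pair
$(\alpha_I(p^\sigma(s)),I)$ is a marked node with a single or double hit of
index less than $s$. This event belongs to $\HH_s$. The expected number of late
hits with sign $\sigma$ and position $y$ is therefore
\[
E\sum_{s\in V}\sum_{z\in\mathbb Z}\mathbf 1_{G(s,\sigma,z)}\,q_s(z+y).
\]
By (\ref{eqflat}), this changes by at most $\varepsilon v=o(v)$ when $y$ is
increased by one. Thus, for each sign, the density of the late hits is the same
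at all $h$ positions.

A hit on a marked node is double if $\sigma=1$ and $X_s\in I^5$, or if
$\sigma=-1$ and $X_s\in I^1$. Hence the late double hits have at least one
fifth of the density of the late hits. By (\ref{eqld}) and (\ref{eql}),
$1/625\le O(1/h)$, which is false for large $h$. Thus (\ref{eqcontra}) is
impossible. This proves Lemma~\ref{lemkey}, and with it
Theorems \ref{thmS} and \ref{thmJ}--\ref{thmG}.\qed

\end{document}
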